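# A pathwise proof of Bayesian adaptation in indirect Gaussian sequence space models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johannes, Simoni and Schenk constructed a hierarchical sieve prior for the indirect Gaussian sequence space model. They showed that its posterior concentrates exactly at the oracle rate and at least at the minimax rate, and that its posterior mean attains both rates. We give a short proof of all these assertions. A posterior draw of the dimension is written as the minimiser of a penalised contrast with a randomly perturbed penalty. Comparing the criterion at two dimensions then bounds the loss pathwise, in terms of one random integer whose law depends on no parameter. Posterior concentration follows from the strong law of large numbers and Chebyshev's inequality. The concentration constants are no larger than the original ones, and the original balance and logarithmic conditions are not needed.

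*Keywords:* inverse problem, sieve prior, hierarchical Bayes, exact concentration rate, Gumbel-max representation, adaptation.

## 1 Introduction

Estimation in a statistical inverse problem requires a regularisation parameter whose best value depends on the unknown signal. A Bayesian puts a prior on this parameter, and one may ask whether the posterior does as well as if the best value had been known. We study this question for the observations

$$Y_j=\lambda_j\theta^\circ_j+\sqrt\varepsilon\,\xi_j,\qquad j\ge1. \tag{1.1}$$

Here $\theta^\circ\in\ell_2$ is unknown, $(\lambda_j)$ is a known bounded sequence of non-zero numbers, $\varepsilon\in(0,1)$, and the $\xi_j$ are independent standard normal variables.

Johannes, Simoni and Schenk (2015), henceforth JSS, answer the question for a Gaussian sieve prior with random dimension. Their main result has four parts, which are Theorems 4.3, 4.4, 4.6 and 4.7 in the numbering of the preprint. The first two give two-sided posterior concentration and a risk bound at the oracle rate. The other two give the corresponding upper bounds at the minimax rate over ellipsoids. The proof starts from non-central $\chi^2$ tail bounds and treats each fixed dimension. It then bounds each posterior weight outside a window around the optimal dimension and sums over dimensions. The risk needs further remainder estimates, and the minimax case needs a second window. Brenner Miguel and Johannes (2020) use a related scheme in density estimation.

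The closest other results are those of Babenko and Belitser (2010, 2011), who prove upper and lower oracle bounds in the direct model, and of Belitser (2017), who treats mildly ill-posed problems. See also Belitser and Nurushev (2019). These works concern different, empirical Bayes posteriors, and their upper bounds already hold for all $\theta^\circ\in\ell_2$. Their method bounds the expected weight of each dimension by an exponential moment of its ratio to the oracle weight, and then sums these bounds. For the risk of exponentially weighted projection estimators in the direct model, Golubev (2012) combines the Stein identity approach of Leung and Barron (2006) with a random index beyond which the criterion grows linearly. Our variable $N$ below plays a similar role.

Our contribution is a proof in which no posterior weight is estimated. We realise the posterior dimension *exactly* as a model selection rule and analyse that rule by elementary algebra. Both ingredients are classical. The first is the Gumbel-max representation of a discrete law (Yellott, 1977; see also Maddison, Tarlow and Minka, 2014). The second is the basic inequality for minimisers of a penalised contrast (e.g. Barron, Birgé and Massart, 1999). We are not aware of an earlier use of this combination for posterior concentration. It yields one inequality that contains all four upper bounds. The lower bound uses no property of the selected dimension. No result of the cited papers enters the proofs.

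Section 2 describes the prior and the assumptions. Section 3 gives the representation and the finite sample bounds, and Section 4 the adaptation theorems. All proofs are in the appendix.

## 2 Model and prior assumptions

Changing the sign of $Y_j$ if necessary, we take $\lambda_j>0$. Fix prior means $\theta^\times\in\ell_2$ and prior variances $\varsigma_j>0$, which may depend on $\varepsilon$. Write $\|\cdot\|$ for the norm of $\ell_2$, put $\delta:=\theta^\circ-\theta^\times$, and define

$$\Lambda_j:=\lambda_j^{-2},\qquad \Lambda_{(m)}:=\max_{j\le m}\Lambda_j,\qquad s_j:=\varepsilon\Lambda_j,\qquad w_j:=\frac{\varsigma_j}{\varsigma_j+s_j},$$

$$\mathfrak b_m:=\sum_{j>m}\delta_j^2,\qquad v_m:=\sum_{j\le m}s_j,\qquad \rho_m:=\varepsilon m\Lambda_{(m)}.$$

The largest dimension allowed is $G_\varepsilon:=\max\{1\le m\le 1/\varepsilon:\ \varepsilon\Lambda_{(m)}\le\Lambda_1\}$. The following conditions are Assumptions 2 and 4 of JSS. They are in force throughout.

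**Assumption 1.** *There is $d>0$ such that $\varsigma_j\ge d\,(\sqrt{s_j}\vee s_j)$ for all $j\le G_\varepsilon$ and $\varepsilon\in(0,1)$.*

**Assumption 2.** *There are $C,L\ge1$ such that for all $k,l\ge1$:*

- (i) $\sup_{j>k}\lambda_j^2\le C/\Lambda_{(k)}$;
- (ii) $\Lambda_{(kl)}\le\Lambda_{(k)}\Lambda_{(l)}$;
- (iii) $k\Lambda_{(k)}\le L\sum_{j\le k}\Lambda_j$.

Set $\gamma:=1+1/d$. Since $1/w_j=1+s_j/\varsigma_j$ and $1-w_j\le s_j/\varsigma_j$, Assumption 1 gives

$$1/\gamma\le w_j\le1,\qquad (1-w_j)^2\le s_j/d^2\qquad(j\le G_\varepsilon). \tag{2.1}$$

Assumption 2 gives

$$v_m\le\rho_m\le Lv_m,\qquad \rho_{kl}\le l\Lambda_{(l)}\,\rho_k. \tag{2.2}$$

The prior of JSS first draws a dimension $M\in\{1,\dots,G_\varepsilon\}$ with

$$P(M=m)\ \propto\ e^{-3Cm/2}\prod_{j\le m}(1-w_j)^{-1/2}.$$

The factor $(1-w_j)^{-1}$ is their ratio $\varsigma_j/\sigma_j$ of prior to posterior variance. Given $M$, the coordinates of the parameter $\vartheta$ are independent, with $\vartheta_j\sim\mathcal N(\theta_j^\times,\varsigma_j)$ for $j\le M$ and $\vartheta_j=\theta^\times_j$ for $j>M$.

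To compute the posterior $\Pi(\cdot\mid Y)$, let $X_j:=(Y_j-\lambda_j\theta_j^\times)/\sqrt\varepsilon$. In the Bayesian model, given $M=m$, the $X_j$ are independent centred normal variables with variance $(1-w_j)^{-1}$ for $j\le m$ and variance $1$ for $j>m$. Their density with respect to the law of a standard normal sequence is $\prod_{j\le m}(1-w_j)^{1/2}e^{w_jX_j^2/2}$. Hence

$$p_m:=\Pi(M=m\mid Y)\ \propto\ \exp\Big(\frac12\sum_{j\le m}w_jX_j^2-\frac32Cm\Big). \tag{2.3}$$

By conjugacy, given $Y$ and $M$, the first $M$ coordinates are independent with

$$\vartheta_j\sim\mathcal N\big(\theta_j^\times+w_j\sqrt{s_j}\,X_j,\ w_js_j\big). \tag{2.4}$$

The Bayes estimator $\widehat\theta$ is the posterior mean of $\vartheta$. The improper choice $\varsigma_j=\infty$ is covered by putting $w_j=1$ in (2.3) and (2.4).

From now on, $\mathbb P$ and $\mathbb E$ refer to data generated by (1.1). Thus

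$$X_j=\mu_j+\xi_j,\qquad \mu_j:=\delta_j/\sqrt{s_j}.$$

## 3 Concentration bounds

### 3.1 The posterior as a selection rule

Let $\eta_1,\eta_2,\dots$ be standard normal and $T_1,T_2,\dots$ standard exponential variables, independent of each other and of the data. Define

$$\widetilde M:=\operatorname*{arg\,min}_{1\le m\le G_\varepsilon}\Big\{-\sum_{j\le m}w_jX_j^2+3Cm+2\log T_m\Big\}, \tag{3.1}$$

$$\widetilde\vartheta_j:=\theta_j^\times+\sqrt{s_j}\,\big(w_jX_j+\sqrt{w_j}\,\eta_j\big)\mathbf 1_{\{j\le\widetilde M\}}.$$

**Lemma 3.1.** *The conditional law of $(\widetilde M,\widetilde\vartheta)$ given $Y$ is the posterior law of $(M,\vartheta)$.*

It therefore suffices to study the random variable

$$R:=\|\widetilde\vartheta-\theta^\circ\|^2=\mathfrak b_{\widetilde M}+\sum_{j\le\widetilde M}Z_j^2,\qquad Z_j:=\sqrt{s_j}\,\big(w_j\xi_j+\sqrt{w_j}\,\eta_j\big)-(1-w_j)\delta_j. \tag{3.2}$$

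Indeed, the lemma and Jensen's inequality give, for every Borel set $B$,

$$\mathbb E\,\Pi\big(\|\vartheta-\theta^\circ\|^2\in B\mid Y\big)=\mathbb P(R\in B),\qquad \mathbb E\|\widehat\theta-\theta^\circ\|^2\le\mathbb ER. \tag{3.3}$$

### 3.2 A pathwise bound

Let $N$ be the smallest positive integer such that, for all $m\ge N$,

$$\sum_{j\le m}\xi_j^2\le1.1\,m,\qquad \sum_{j\le m}\eta_j^2\le1.1\,m,\qquad \max_{j\le m}|\log T_j|\le\frac m{40}. \tag{3.4}$$

The law of $N$ involves no parameter of the problem. By the strong law of large numbers $N$ is almost surely finite, and this is all that posterior concentration requires. The risk bounds also use a moment of $N$.

**Lemma 3.2.** *The probability $\mathbb P(N>m)$ decays exponentially in $m$, and $H:=\mathbb E[N\Lambda_{(N)}]$ is finite.*

The next assertion is the core of the paper. Its proof is deterministic.

**Proposition 3.3 (Pathwise bound).** *Let $k\le G_\varepsilon$ satisfy $\mathfrak b_k\le\rho_k$. For every integer $n\ge k\vee N\vee(\|\delta\|^2/d^2)$,*

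$$\widetilde M\le5n,\qquad \mathfrak b_{\widetilde M}\le9\gamma C\rho_n,\qquad R\le9\big(\gamma C+4\Lambda_{(5)}\big)\rho_n.$$

### 3.3 Comparison with the oracle rate

The oracle rate is

$$\Phi^\circ_\varepsilon:=\min_{m\ge1}\,(\mathfrak b_m\vee v_m),$$

and $m^\circ_\varepsilon$ denotes the smallest minimiser. To a level $\Phi>0$ we attach the dimension $k(\Phi):=\min\{m\ge1:v_m\ge\Phi\}$. It is finite because $v_m\ge\varepsilon m\Lambda_1/L$. Since $(v_m)$ is strictly increasing,

$$v_m\le\Phi\quad\Longrightarrow\quad m\le k(\Phi). \tag{3.5}$$

Finally, put

$$K:=10L\big(\gamma C+4\Lambda_{(5)}\big).$$

**Proposition 3.4 (Finite sample bounds).** *Let $\Phi>0$ and $k:=k(\Phi)$.*

*(i) If $\Phi^\circ_\varepsilon\le\Phi\le\Lambda_1/(2L)$ and $k\ge10L\vee(\|\delta\|^2/d^2)$, then*

$$\mathbb P(R>K\Phi)\le\mathbb P(N>k)\qquad\text{and}\qquad\mathbb ER\le HK\Phi.$$

*(ii) If $\Phi\le\Phi_\varepsilon^\circ$, then $\mathbb P\big(R<\Phi/(2\gamma)\big)\le32\gamma L/k$.*

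## 4 Adaptive Bayesian estimation

Each of the four theorems follows from Proposition 3.4 by a choice of the level $\Phi$.

### 4.1 Oracle rate

**Theorem 4.1 (Exact oracle concentration).** *Let Assumptions 1 and 2 hold. If $\theta_j^\circ\ne\theta_j^\times$ for infinitely many $j$, then*

$$\lim_{\varepsilon\to0}\mathbb E\,\Pi\Big((2\gamma)^{-1}\Phi^\circ_\varepsilon\le\|\vartheta-\theta^\circ\|^2\le K\Phi_\varepsilon^\circ\ \Big|\ Y\Big)=1.$$

The condition on $\theta^\circ$ cannot be dropped. If $\mathfrak b_m=0$ for some $m$, then $\Phi_\varepsilon^\circ=O(\varepsilon)$. But $R\ge Z_1^2$, and $Z_1$ is normal with variance at least $\varepsilon\Lambda_1/\gamma$. So no fixed multiple of $\Phi_\varepsilon^\circ$ bounds $R$ with probability tending to one. The risk bound needs no such condition.

**Theorem 4.2 (Oracle risk of the Bayes estimator).** *Let Assumptions 1 and 2 hold. For every $\theta^\circ\in\ell_2$ there is a finite $K'$, depending only on $\delta,\lambda,d,C,L$, such that*

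$$\mathbb E\|\widehat\theta-\theta^\circ\|^2\le K'\Phi_\varepsilon^\circ\qquad\text{for all }\varepsilon\in(0,1).$$

### 4.2 Minimax rate

Let $(\mathfrak a_j)$ be a positive non-increasing sequence with $\mathfrak a_1=1$ and limit zero, and let $r>0$. Define

$$\Theta_{\mathfrak a}^r:=\Big\{\theta:\ \sum_{j\ge1}(\theta_j-\theta_j^\times)^2/\mathfrak a_j\le r\Big\},\qquad \Phi_\varepsilon^\star:=\min_{m\ge1}\,(\mathfrak a_m\vee v_m),$$

and let $m_\varepsilon^\star$ be the smallest minimiser. As JSS recall, $\Phi_\varepsilon^\star$ is the minimax rate over $\Theta^r_{\mathfrak a}$ when $\mathfrak a_{m_\varepsilon^\star}$ and $v_{m_\varepsilon^\star}$ are of the same order. This fact explains the terminology and is not used below.

**Theorem 4.3 (Uniform minimax concentration).** *Under Assumptions 1 and 2,*

$$\lim_{\varepsilon\to0}\ \inf_{\theta^\circ\in\Theta_{\mathfrak a}^r}\mathbb E\,\Pi\Big(\|\vartheta-\theta^\circ\|^2\le K(1\vee r)\Phi_\varepsilon^\star\ \Big|\ Y\Big)=1.$$

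**Theorem 4.4 (Maximal risk of the Bayes estimator).** *Under Assumptions 1 and 2 there is a finite $K''$, depending only on $\mathfrak a,r,\lambda,d,C,L$, such that*

$$\sup_{\theta^\circ\in\Theta_{\mathfrak a}^r}\mathbb E\|\widehat\theta-\theta^\circ\|^2\le K''\Phi_\varepsilon^\star\qquad\text{for all }\varepsilon\in(0,1).$$

**Remark 1 (Relation to the statements of JSS).** Theorems 4.1–4.4 imply Theorems 4.3, 4.4, 4.6 and 4.7 of JSS, in this order.

*Hypotheses.* In the oracle case JSS also assume the balance condition $\mathfrak b_{m_\varepsilon^\circ}\wedge v_{m_\varepsilon^\circ}\ge\kappa^\circ\Phi_\varepsilon^\circ$ for small $\varepsilon$, with $\kappa^\circ\in(0,1]$. This forces $\mathfrak b_m>0$ for all $m$, since otherwise $\mathfrak b_{m^\circ_\varepsilon}=0$ for small $\varepsilon$. So the hypothesis of Theorem 4.1 holds. They further require $\log G_\varepsilon=o(m_\varepsilon^\circ)$ or $\log(G_\varepsilon/\Phi^\circ_\varepsilon)=o(m_\varepsilon^\circ)$, and they impose analogous conditions in the minimax case. We use none of these.

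*Constants.* Their two-sided oracle bound has the factors $1/K^\circ$ and $K^\circ$, where

$$K^\circ=10\big(\gamma\vee(\|\delta\|^2/d^2)\big)L^2\big(8\gamma C\vee D\Lambda_{(D)}\big),\qquad D=\lceil5L/\kappa^\circ\rceil\ge5.$$

From $x\vee y\ge x/5+4y/5$ we get $K^\circ\ge10L(8\gamma C\vee5\Lambda_{(5)})\ge K\ge2\gamma$. Likewise, their minimax constant is at least $16L(8\gamma C\vee5\Lambda_{(5)})(1\vee r)\ge K(1\vee r)$.

*Uniformity.* Their Theorem 4.6 has a pointwise part with a fixed constant and a uniform part with a diverging one. Our Theorem 4.3 contains both.

**Illustration 2.** Let $\lambda_j^2=j^{-2a}$ with $a>0$. Assumption 2 holds with $C=1$ and $L=2a+1$, and $\log G_\varepsilon\asymp|\log\varepsilon|$.

- For $\mathfrak a_j=j^{-2p}$ the rate is $\Phi_\varepsilon^\star\asymp\varepsilon^{2p/(2p+2a+1)}$.
- For $\mathfrak a_j=\exp(1-j^{2p})$ we have $m^\star_\varepsilon\asymp|\log\varepsilon|^{1/(2p)}$ and $\Phi_\varepsilon^\star\asymp\varepsilon|\log\varepsilon|^{(2a+1)/(2p)}$. The condition $\log G_\varepsilon=o(m_\varepsilon^\star)$ holds only for $p<1/2$, whereas Theorems 4.3 and 4.4 apply to every $p>0$.

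**Conclusions and perspectives.** The posterior dimension is a penalised least squares selector whose penalty is perturbed by $2\log T_m$. The perturbation is $o(m)$, so the penalty $3Cm$ absorbs it. This observation replaces the non-central tail bounds, the estimates of individual posterior weights and the remainder terms in the risk. The logarithmic conditions disappear because no union bound over the $G_\varepsilon$ models is taken. Like the original proof, ours relies on Assumption 2, which excludes exponentially decaying $\lambda$. The representation in Lemma 3.1 extends to any prior on the dimension, so it may also be useful in that case.

## A Appendix: Proofs of Section 3

**Proof of Lemma 3.1.** By (2.3), $\widetilde M$ minimises $T_m/p_m$. Given $Y$, these ratios are independent exponential variables with rates $p_m$, and the rates sum to one. Hence the minimiser is almost surely unique, and

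$$\mathbb P(\widetilde M=m\mid Y)=\int_0^\infty p_me^{-p_mt}\prod_{l\ne m}e^{-p_lt}\,dt=p_m.$$

The sequence $(\eta_j)$ is independent of $(Y,\widetilde M)$. So, given this pair, the first $\widetilde M$ coordinates of $\widetilde\vartheta$ are independent with the laws (2.4), and the others equal $\theta_j^\times$. ∎

**Proof of Lemma 3.2.** We have $\mathbb Ee^{\xi_1^2/22}=\sqrt{1.1}$. By Markov's inequality, each of the first two conditions in (3.4) fails at a given $m$ with probability at most $q^m$, where $q:=(1.1\,e^{-0.1})^{1/2}<1$. Since $\mathbb P(|\log T_1|>t)\le2e^{-t}$, the third fails with probability at most $2me^{-m/40}$. Therefore

$$\mathbb P(N>m)\le\sum_{l\ge m}\big(2q^l+2le^{-l/40}\big),$$

which decays exponentially. Assumption 2 (ii) gives $\Lambda_{(2^i)}\le\Lambda_{(2)}^i$ for $i\ge1$. Thus the non-decreasing sequence $(\Lambda_{(m)})$ grows at most polynomially, and $H<\infty$. ∎

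**Proof of Proposition 3.3.** Write $m:=\widetilde M$. The criterion (3.1) is no larger at $m$ than at $k$. Together with (3.4) at the index $m\vee n$, this gives

$$3C(m-k)\le\sum_{j\le m}w_jX_j^2-\sum_{j\le k}w_jX_j^2+\frac{m\vee n}{10}. \tag{A.1}$$

We shall use twice the inequality $(x+y)^2\le\frac32x^2+3y^2$.

*Dimension.* Suppose $m>n$. By Assumption 2 (i),

$$\sum_{j>k}\mu_j^2\le \frac{C\,\mathfrak b_k}{\varepsilon\Lambda_{(k)}}\le Ck.$$

Since $w_jX_j^2\le\frac32\xi_j^2+3\mu_j^2$, (A.1) and (3.4) yield

$$3C(m-k)\le1.65\,m+3Ck+0.1\,m.$$

Dividing by $C\ge1$ gives $1.25\,m\le6k$. Hence $m\le5n$ in every case.

*Bias.* If $m\ge k$, then $\mathfrak b_m\le\mathfrak b_k\le\rho_n$. If $m<k$, then (A.1) and (2.1) give

$$\sum_{m<j\le k}X_j^2\le\gamma\,(3Ck+n/10)\le3.1\,\gamma Cn.$$

Since $\delta_j^2=s_j(X_j-\xi_j)^2$, it follows that

$$\mathfrak b_m\le\mathfrak b_k+\varepsilon\Lambda_{(k)}\sum_{m<j\le k}\Big(\frac32X_j^2+3\xi_j^2\Big)\le(1+4.65\,\gamma C+3.3)\rho_n\le9\gamma C\rho_n.$$

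*Loss.* By (2.1), $Z_j^2\le3s_j(\xi_j^2+\eta_j^2+\delta_j^2/d^2)$ for $j\le G_\varepsilon$. Using $m\le5n$, (3.4) at the index $5n$, and Assumption 2 (ii), we obtain

$$\sum_{j\le m}Z_j^2\le3\varepsilon\Lambda_{(5n)}\,(5.5\,n+5.5\,n+n)\le36\Lambda_{(5)}\rho_n.$$

Adding the bound on the bias completes the proof, by (3.2). ∎

**Proof of Proposition 3.4.** (i) Since $v_{k-1}<\Phi$ and $s_k\le\rho_k/k\le\rho_k/(10L)$, (2.2) gives $\rho_k\le Lv_k\le L\Phi+\rho_k/10$. Hence

$$\rho_k\le\tfrac{10}{9}L\Phi\le\Lambda_1.$$

In particular $\varepsilon k\le1$ and $\varepsilon\Lambda_{(k)}\le\Lambda_1$, so $k\le G_\varepsilon$. By (3.5) we have $m_\varepsilon^\circ\le k$, and therefore

$$\mathfrak b_k\le\mathfrak b_{m_\varepsilon^\circ}\le\Phi\le v_k\le\rho_k.$$

Thus Proposition 3.3 applies. On the event $\{N\le k\}$ we take $n=k$ and get $R\le K\Phi$. In general we take $n=kN$ and get $R\le N\Lambda_{(N)}K\Phi$ by (2.2). The two claims follow.

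(ii) If $\widetilde M<k$, then $v_{\widetilde M}<\Phi\le\mathfrak b_{\widetilde M}\vee v_{\widetilde M}$, so $R\ge\mathfrak b_{\widetilde M}\ge\Phi$. This settles the case $k>G_\varepsilon$. For $k\le G_\varepsilon$ it shows that

$$R\ge\Phi\wedge S,\qquad S:=\sum_{j\le k}Z_j^2.$$

The $Z_j$, $j\le k$, are independent normal variables with variances $\beta_j^2=s_j(w_j^2+w_j)\in[s_j/\gamma,\,2s_j]$. Moreover,

$$\operatorname{Var}(Z_j^2)=2\beta_j^4+4\beta_j^2(\mathbb EZ_j)^2\le4\beta_j^2\,\mathbb EZ_j^2.$$

Hence $\mathbb ES\ge v_k/\gamma\ge\Phi/\gamma$ and $\operatorname{Var}S\le8\varepsilon\Lambda_{(k)}\mathbb ES$. Chebyshev's inequality and (2.2) give

$$\mathbb P\Big(R<\frac\Phi{2\gamma}\Big)\le\mathbb P\Big(S<\frac{\mathbb ES}2\Big)\le\frac{32\,\varepsilon\Lambda_{(k)}}{\mathbb ES}\le\frac{32\gamma\rho_k}{k\,v_k}\le\frac{32\gamma L}k.\qquad∎$$

## B Appendix: Proofs of Section 4

By (3.3), it suffices to bound $R$. For every $m$ we have $\limsup_{\varepsilon\to0}\Phi_\varepsilon^\circ\le\mathfrak b_m$, so $\Phi^\circ_\varepsilon\to0$. In the same way $\Phi_\varepsilon^\star\to0$.

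The risk bounds need only be proved for small $\varepsilon$. Indeed, both rates are at least $\varepsilon\Lambda_1$, while (3.2) and the definition of $G_\varepsilon$ give

$$\mathbb ER\le\|\delta\|^2+\sum_{j\le G_\varepsilon}(\delta_j^2+2s_j)\le2\|\delta\|^2+2\Lambda_1/\varepsilon.$$

So the ratio of $\mathbb ER$ to either rate is bounded on every interval $[\varepsilon_0,1)$, uniformly for bounded $\|\delta\|$.

**Proof of Theorem 4.1.** Take $\Phi=\Phi_\varepsilon^\circ$. All $\mathfrak b_m$ are positive and $\mathfrak b_{m_\varepsilon^\circ}\le\Phi_\varepsilon^\circ\to0$, so $m^\circ_\varepsilon\to\infty$. By (3.5), $k(\Phi)\to\infty$. Both parts of Proposition 3.4 apply for small $\varepsilon$, and both error probabilities tend to zero. ∎

**Proof of Theorem 4.2.** Let $l:=\lceil10L\vee(\|\delta\|^2/d^2)\rceil$ and take $\Phi=\Phi_\varepsilon^\circ\vee v_l$. Then $\Phi\to0$, and $k(\Phi)\ge l$ by (3.5). Proposition 3.4 (i) gives $\mathbb ER\le HK\Phi$ for small $\varepsilon$. Finally, $\Phi_\varepsilon^\circ\ge\varepsilon\Lambda_1$ implies $\Phi\le(l\Lambda_{(l)}/\Lambda_1)\,\Phi_\varepsilon^\circ$. ∎

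**Proof of Theorems 4.3 and 4.4.** Take $\Phi=(1\vee r)\Phi_\varepsilon^\star$. Every $\theta^\circ\in\Theta_{\mathfrak a}^r$ satisfies $\|\delta\|^2\le r$ and $\mathfrak b_m\le r\mathfrak a_m$ for all $m$, and hence $\Phi_\varepsilon^\circ\le\Phi$. All $\mathfrak a_m$ are positive and $\mathfrak a_{m_\varepsilon^\star}\le\Phi_\varepsilon^\star\to0$, so (3.5) gives $k(\Phi)\ge m_\varepsilon^\star\to\infty$. Thus, for $\varepsilon$ below a threshold that does not depend on $\theta^\circ$, Proposition 3.4 (i) yields

$$\sup_{\theta^\circ\in\Theta_{\mathfrak a}^r}\mathbb P(R>K\Phi)\le\mathbb P(N>m_\varepsilon^\star)\longrightarrow0,\qquad \sup_{\theta^\circ\in\Theta_{\mathfrak a}^r}\mathbb ER\le HK\Phi.\qquad∎$$

## References

Babenko, A. and Belitser, E. (2010). Oracle convergence rate of posterior under projection prior and Bayesian model selection. *Mathematical Methods of Statistics* 19, 219–245.

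Babenko, A. and Belitser, E. (2011). Lower bound for the oracle projection posterior convergence rate. *Statistics and Probability Letters* 81, 175–180.

Barron, A., Birgé, L. and Massart, P. (1999). Risk bounds for model selection via penalization. *Probability Theory and Related Fields* 113, 301–413.

Belitser, E. (2017). On coverage and local radial rates of credible sets. *Annals of Statistics* 45, 1124–1151.

Belitser, E. and Nurushev, N. (2019). General framework for projection structures. arXiv:1904.01003.

Brenner Miguel, S. and Johannes, J. (2020). Data-driven aggregation in non-parametric density estimation on the real line. arXiv:2001.10910.

Golubev, Yu. (2012). Exponential weighting and oracle inequalities for projection methods. arXiv:1206.4285.

Johannes, J., Simoni, A. and Schenk, R. (2015). Adaptive Bayesian estimation in indirect Gaussian sequence space models. arXiv:1502.00184. Published in *Annals of Economics and Statistics* 137 (2020), 83–116.

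Leung, G. and Barron, A. (2006). Information theory and mixing least-squares regressions. *IEEE Transactions on Information Theory* 52, 3396–3410.

Maddison, C. J., Tarlow, D. and Minka, T. (2014). A* sampling. arXiv:1411.0030.

Yellott, J. I. (1977). The relationship between Luce's choice axiom, Thurstone's theory of comparative judgment, and the double exponential distribution. *Journal of Mathematical Psychology* 15, 109–144.
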